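# Simulated Likelihood for Seasonal Count Time Series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Count series obtained by discretizing a periodic Gaussian autoregression are commonly fitted by maximizing a Geweke–Hajivassiliou–Keane (GHK) simulation of the likelihood. This paper determines how many particles that estimator needs. For $n$ observations with finitely supported marginals, the threshold is $e^{\kappa n}$, where $\kappa$ is the information about the next count that the latent past adds to the observed past. Above the threshold, the estimator is asymptotically normal and efficient. Below it, for almost every parameter value, the estimator is inconsistent at every subexponential particle count and at all but finitely many exponential rates. The limiting bias is computed under weak dependence, where inconsistency is also proven for Poisson and other unbounded marginals. Resampling removes the exponential cost: with $n^{1+\epsilon}$ particles, the global maximizer of the discontinuous resampled likelihood is efficient.

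## 1 Introduction

Transforming a latent Gaussian process is a popular way to build count series with prescribed marginal distributions (Masarotto and Varin, 2012; Jia et al., 2023). Kong and Lund (2021) carry the construction to seasonal data. The likelihood of $n$ counts is an $n$-dimensional normal probability, which they estimate with $m$ GHK particles, reusing the same random numbers at every parameter value. Their inference rests on an asymptotic normality that they conjecture but do not prove. Jia et al. (2023) leave the same question open for a version with resampling.

Our objective is to decide this question for the estimators that are actually computed. For the GHK estimator, the answer is negative unless $m$ is exponential in $n$. We identify the exponent $\kappa$ and show that it separates efficiency from inconsistency (Theorem 4.2). For the resampled estimator, the answer is positive once $m\ge n^{1+\epsilon}$ (Theorem 4.5).

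We first recall what is known about simulated likelihoods. For independent observations of fixed dimension, each simulated separately, $m\to\infty$ gives consistency and $m/\sqrt n\to\infty$ gives efficiency (Lee, 1995). A time series is a single observation of growing dimension, so this theory does not apply. Geweke, Keane and Runkle (1997) found by simulation that GHK estimators deteriorate as serial correlation strengthens. Ridgway (2016) showed that normalized GHK weights have a diverging second moment in an AR(1) example and recommended resampling. Chatterjee and Diaconis (2018) showed that the exponential of a Kullback–Leibler divergence governs the sample size needed to estimate one integral by importance sampling. Our $\kappa$ is the rate of that divergence.

A poorly estimated likelihood can still peak at the right place, so these results do not settle consistency. The closest result on estimators is due to Cappé et al. (2002). They showed that the Geyer–Thompson method, whose proposal is frozen at one parameter value, needs exponentially many draws for independent data. The GHK proposal is instead rebuilt at every parameter value, including the true one. Daudel et al. (2023) prove a related collapse of importance weighted variational bounds for approximately lognormal weights.

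Resampling brings a different obstacle: it makes the simulated likelihood discontinuous in the parameter (Kantas et al., 2015). Olsson and Rydén (2008) obtain asymptotic normality for estimators computed from a finite grid. Our result concerns the maximizer over the whole parameter space.

Section 2 specifies the model and the two simulators. Section 3 derives the limit of the GHK log likelihood, and Section 4 gives the results on estimation. Section 5 discusses their practical meaning and Section 6 lists what remains open. All proofs are in the Appendix.

## 2 Model and Simulator Background

Let $T$ be the period. The latent series is a periodically stationary Gaussian PAR($p$) series,
$$
Z_t=\sum_{k=1}^p\phi_k(t)Z_{t-k}+r(t)\varepsilon_t,\qquad \mathrm{Var}(Z_t)\equiv1,
$$
where the $\varepsilon_t$ are IID standard normal and all coefficients have period $T$. We assume that
$$
\sum_{k=1}^p|\phi_k(\nu)|<1\quad\text{for each season }\nu. \tag{2.1}
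$$
The periodic Yule–Walker equations are then a contraction in the maximum norm. They determine the correlations, and $r(\nu)^2>0$, as rational functions of $\phi=(\phi_k(\nu))$.

Write $\Phi$ and $\varphi$ for the standard normal distribution function and density. The counts are $X_t=F_t^{-1}(\Phi(Z_t))$, with periodic marginals $F_t$. Except in Theorem 4.4, each $F_\nu$ has support $\{0,\ldots,K\}$, where $K\ge1$. Thus $X_t=j$ when $Z_t$ lies in the cell $(\tau_{j-1}(t),\tau_j(t)]$, with thresholds $\tau_j(\nu)=\Phi^{-1}(F_\nu(j))$. The pairs $\psi=(\tau,\phi)$ of finite, increasing thresholds and coefficients obeying (2.1) form an open convex set $\Omega$.

The statistical parameter $\vartheta=(\theta,\eta)$ ranges over a compact set $\Theta\subset\mathbb R^d$, and the true value $\vartheta_0$ is interior. The map $\vartheta\mapsto(\tau(\theta),\phi(\eta))\in\Omega$ is assumed infinitely differentiable near $\Theta$, one-to-one on $\Theta$, and of full rank there.

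**Example 2.1** Every unit variance PAR(1) series satisfies (2.1). Under Fourier constraints written with sine and cosine coefficients, $\phi(\eta)$ is linear. The seasonal model $(1-\alpha B)(1-\beta B^T)Z_t=r\varepsilon_t$ is covered when $|\alpha|+|\beta|+|\alpha\beta|<1$. Here $\phi(\eta)$ is not linear, but $\phi(0)=0$. ♣

A GHK particle is generated as follows. Let $(a_t,b_t]$ be the cell of the observed count $x_t$. Let $\hat z_t$ and $r_t$ be the conditional mean and standard deviation of $Z_t$ given the particle's past $z_1,\ldots,z_{t-1}$. With $\alpha_t=(a_t-\hat z_t)/r_t$, $\beta_t=(b_t-\hat z_t)/r_t$, and IID uniform variables $U_t$, set
$$
w_t=\Phi(\beta_t)-\Phi(\alpha_t),\qquad
z_t=\hat z_t+r_t\Phi^{-1}\{(1-U_t)\Phi(\alpha_t)+U_t\Phi(\beta_t)\}. \tag{2.2}
$$
The weight $W_n=\prod_{t\le n}w_t$ satisfies $E_U[W_n]=L_n$, the exact likelihood. Here $E_U$ averages over the simulation with the data fixed. The GHK likelihood $\hat L_n$ is the average of $m=m_n$ independent weights, with the same uniforms used for all $\vartheta$. The *GHK estimator* $\hat\vartheta_n$ maximizes $\hat L_n$ over $\Theta$.

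The resampled simulator adds one operation. After step $t$, particle $i$ adopts the history of particle $A_t^i$. This is the first index at which the cumulative normalized weights $w_t^1,\ldots,w_t^m$ reach a fresh uniform variable $\tilde U_t^i$. The likelihood estimate is
$$
\tilde L_n=\prod_{t=1}^n\frac1m\sum_{i=1}^m w_t^i ,
$$
and all uniforms are again common to all $\vartheta$. This is the algorithm of Jia et al. (2023) with resampling at every step.

## 3 Methodology

### 3.1 Properties of the Particle Weights

The analysis is based on the fractional moments $M_n(s,\psi)=E_U[W_n^s]$. Note that $M_n(0,\psi)=1$ and $M_n(1,\psi)=L_n(\psi)$.

**Proposition 3.1:** *There is an infinitely differentiable function $\Lambda(s,\psi;\psi_0)$ on $[0,\infty)\times\Omega\times\Omega$ with the following properties.*

*(a) Each derivative of $n^{-1}\log M_n$ in $(s,\psi)$ is bounded on compact sets, uniformly in $n$ and the data. When the data follow $\psi_0$, $n^{-1}\log M_n$ and these derivatives converge almost surely, uniformly on compact sets, to $\Lambda$ and its derivatives.*

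*(b) $n^{-1}E_{\psi_0}[\log M_n]\to\Lambda$, together with all derivatives in $(s,\psi,\psi_0)$.*

*(c) For fixed $\tau$ and $\phi$, the function $\Lambda(s,(\tau,\lambda\phi);(\tau,\lambda_0\phi))$ is real analytic in $(s,\lambda,\lambda_0)$ wherever it is defined with $\lambda,\lambda_0>0$.*

We write $\Lambda(s,\vartheta)$ when the data follow $\vartheta_0$, and use primes for derivatives in $s$. The limit of the exact log likelihood is $\ell(\vartheta)=\Lambda(1,\vartheta)$. Define
$$
J(s,\vartheta)=s\Lambda'(s,\vartheta)-\Lambda(s,\vartheta),\qquad \kappa=J(1,\vartheta_0).
$$
Since $\Lambda$ is convex in $s$, $J$ is non-decreasing in $s$, and $J(0,\vartheta)=0$.

**Proposition 3.2:** *The constant $\kappa$ is the average conditional mutual information*
$$
\kappa=\frac1T\sum_{\nu=1}^T E\left[\log\frac{P(X_\nu\mid Z_{\nu-1},Z_{\nu-2},\ldots)}{P(X_\nu\mid X_{\nu-1},X_{\nu-2},\ldots)}\right].
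$$
*It is positive unless the latent series is white noise.*

### 3.2 The Limit of the Simulated Likelihood

**Theorem 3.3:** *If $n^{-1}\log m\to c\in[0,\infty)$, then $n^{-1}\log\hat L_n(\vartheta)$ converges in probability, uniformly over $\Theta$, to the continuous function*
$$
\Psi_c(\vartheta)=\inf_{0<s\le1}\frac{\Lambda(s,\vartheta)+(1-s)c}{s}. \tag{3.1}
$$

The expression being minimized has derivative $\{J(s,\vartheta)-c\}/s^2$ in $s$. Hence $\Psi_c\le\ell$, with equality at $\vartheta$ exactly when $c\ge J(1,\vartheta)$. Formula (3.1) has the form of the free energy in Derrida's (1981) random energy model; see also Ben Arous, Bogachev and Molchanov (2005). The statistical issue is whether the deficit $\ell-\Psi_c$ moves the maximum away from $\vartheta_0$.

## 4 Parameter Inference

We need the behavior of the exact likelihood as a benchmark. The following auxiliary result is of a familiar type for hidden Markov models (compare Douc, Moulines and Rydén, 2004).

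**Proposition 4.1:** *The matrix $I=-\nabla^2\ell(\vartheta_0)$ is positive definite. The model is locally asymptotically normal with information $I$, and $S_n=n^{-1/2}\nabla\log L_n(\vartheta_0)\Rightarrow\mathcal N(0,I)$. Any estimator $\check\vartheta_n$ with $\log L_n(\check\vartheta_n)\ge\sup_\Theta\log L_n-o_P(1)$ satisfies*
$$
\sqrt n(\check\vartheta_n-\vartheta_0)=I^{-1}S_n+o_P(1)\Rightarrow\mathcal N(0,I^{-1}). \tag{4.1}
$$

An estimator obeying (4.1) is called *efficient*. We say that the GHK estimator *fails at rate $c$* if there is an $\epsilon>0$ such that $P(|\hat\vartheta_n-\vartheta_0|>\epsilon)\to1$ whenever $n^{-1}\log m\to c$. Rate zero includes every fixed or polynomially growing $m$. Our main result follows.

**Theorem 4.2:**

*(a) The GHK estimator is efficient if $\liminf n^{-1}\log m>\kappa$. It is consistent if $n^{-1}\log m\to\kappa$.*

*(b) Suppose that $\phi(\eta)$ is linear. For Lebesgue almost every $\vartheta_0$, the GHK estimator fails at rate zero and at all but finitely many rates $c\in(0,\kappa)$. In fact, for each $\theta_0$, every line through the origin contains at most countably many exceptional $\eta_0$.*

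*(c) Suppose that $\phi(0)=0$ and that $(\theta_0,0)$ is interior to $\Theta$. For all sufficiently small $\eta_0\ne0$, the GHK estimator fails at every rate $c\in[0,\kappa)$.*

When the estimator fails, any confidence region that shrinks around it has coverage tending to zero.

The size of the bias can be computed under weak dependence. Let
$$
v_\nu=\mathrm{Var}(E[Z_\nu\mid X_\nu])\in(0,1),\qquad
\mathcal B(\phi)=\frac1T\sum_{\nu=1}^T\sum_{k=1}^p v_\nu(1-v_{\nu-k})\phi_k(\nu)^2 .
$$

**Proposition 4.3:** *Fix $\theta_0$ and let the true coefficients $\phi^0$ tend to zero. Then $\kappa=\mathcal B(\phi^0)/2+O(|\phi^0|^3)$. If $\eta=\phi$ is unrestricted and $(\theta_0,0)$ is interior to $\Theta$, then every maximizer $(\theta^*,\phi^*)$ of $\Psi_0$ satisfies*
$$
\phi^*_k(\nu)=v_{\nu-k}\,\phi^0_k(\nu)+O(|\phi^0|^2).
$$

By Theorem 3.3, $\hat\vartheta_n$ approaches the set of these maximizers at rate zero. The bias resembles attenuation in errors-in-variables regression. To first order, a particle is an independent second draw from the cell containing $Z_{t-k}$, and its correlation with $Z_{t-k}$ is $v_{t-k}$.

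Failure is not caused by the finite support. The next result covers Poisson, negative binomial and generalized Poisson marginals.

**Theorem 4.4:** *Let $p=1$, let $\phi(\eta)$ be linear, and let $(\theta_0,0)$ be interior to $\Theta$. Suppose that each marginal charges every non-negative integer, is continuous in $\theta$, and has a finite mean at $\theta_0$. For all sufficiently small $\eta_0\neq0$, there are $c_0,\epsilon>0$ such that $P(|\hat\vartheta_n-\vartheta_0|>\epsilon)\to1$ whenever $m\le e^{c_0n}$.*

Returning to finite supports, resampling reduces the particle requirement from exponential to nearly linear at every parameter value.

**Theorem 4.5:** *If $m\ge n^{1+\epsilon}$ for some $\epsilon>0$, then*
$$
\sup_{\vartheta\in\Theta}\left|\frac{\tilde L_n(\vartheta)}{L_n(\vartheta)}-1\right|\to0
$$
*in probability, uniformly over data sequences. Consequently, every estimator that maximizes $\log\tilde L_n$ to within $o_P(1)$ is efficient.*

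## 5 Application

**Example 5.1** Consider equiprobable binary counts with $T=1$ and a latent AR(1) series with coefficient $\phi_0$. Here $v=2/\pi$, so
$$
\kappa=\frac1\pi\Big(1-\frac2\pi\Big)\phi_0^2+O(|\phi_0|^3).
$$
With any polynomial number of particles, the estimated coefficient settles at $(2/\pi)\phi_0+O(\phi_0^2)$. To first order, 36% of the coefficient is lost, however long the series. ♣

The theory also suggests why the problem can go unnoticed. The following numbers use leading terms only and are not finite sample guarantees. The rainy day series of Kong and Lund (2021) has $n=1040$ and a fitted AR(1) coefficient near $0.2$. Since $v(1-v)\le1/4$, the leading term of $n\kappa$ is at most about $5.2$. The 500 particles used in their simulations give $\log m\approx6.2$, so our results do not indicate a problem with that fit. However, this margin disappears for longer or more strongly dependent series, and doubling $n$ requires squaring $m$.

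## 6 Concluding Comments

GHK likelihood estimation for latent Gaussian count series has an exponential particle threshold, whose exponent is the information lost by predicting from counts instead of latent values. Resampling restores efficient inference with slightly more than $n$ particles.

Several points are not settled. We have not shown that the exceptional parameters and rates in Theorem 4.2(b) are absent, except under weak dependence. For unbounded marginals, we prove only that exponentially many particles are necessary under weak dependence. Moving-average components, autoregressions violating (2.1), and adaptively timed resampling are not treated.

## 7 Appendix

Constants $C$ do not depend on $t$, $n$ or the data, and are uniform over compact parameter sets. Fix $\rho\in(0,1)$ bounding the sums in (2.1) on such a set, and put $\omega=\rho^{1/p}$.

### 7.1 Bounds for a Single Particle

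Drop $t$ in (2.2), and write $z=\hat z+re$. The interval $(\alpha,\beta]$ has length at least $1/C$ and lies within $C(1+|\hat z|)$ of zero. Integrating $\varphi$ near the point of the interval closest to zero gives
$$
w\ge\frac{\sup_{\alpha\le x\le\beta}\varphi(x)}{C(1+|\hat z|)}. \tag{7.1}
$$
Hence $\log w$ and its $r$-derivative are $O(1+\hat z^2)$, and its first derivatives in $a,b,\hat z$ are $O(1+|\hat z|)$. All higher derivatives are polynomially bounded.

Differentiating (2.2), and omitting terms with an infinite endpoint, gives
$$
z_a=\frac{(1-U)\varphi(\alpha)}{\varphi(e)},\qquad z_b=\frac{U\varphi(\beta)}{\varphi(e)},\qquad z_{\hat z}=1-z_a-z_b\in[0,1]. \tag{7.2}
$$
The last inclusion holds because $\varphi\circ\Phi^{-1}$ is concave. By homogeneity, $rz_r=z-\hat zz_{\hat z}-az_a-bz_b$.

Let $\zeta=\{-\log(U(1-U))\}^{1/2}$, so that $\zeta>1$ and $E[e^{\zeta^2/2}]=\pi$. When $\hat z=0$, both $\Phi(e)$ and $1-\Phi(e)$ are at least $U(1-U)/C$, so $|z|\le C\zeta$. By (7.2), $|z|\le|\hat z|+C\zeta$ in general.

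Give $y_t=(z_t,\ldots,z_{t-p+1})$ the norm $|y_t|=\max_{0\le k<p}\omega^k|z_{t-k}|$. For $t>p$, (2.1) gives $|\hat z_t|\le\omega|y_{t-1}|$. With a dot denoting any partial derivative in $\psi$,
$$
|y_t|\le\omega|y_{t-1}|+C\zeta_t,\qquad |\dot y_t|\le\omega|\dot y_{t-1}|+C(|y_{t-1}|+\zeta_t). \tag{7.3}
$$
The first $p$ steps affect only the constants. Setting $\bar\zeta_t=\sum_{j\le t}\omega^{(t-j)/2}\zeta_j$, we obtain
$$
|z_t|\le C\bar\zeta_t,\qquad |\log w_t|+|\nabla_\psi\log w_t|\le C\bar\zeta_t^2,\qquad \sum_{t\le n}\bar\zeta_t^2\le C\sum_{t\le n}\zeta_t^2 . \tag{7.4}
$$
In particular, Jensen's inequality gives $L_n\ge e^{-Cn}$.

### 7.2 Proof of Proposition 3.1

Drift conditions for products of non-negative kernels are used by Whiteley (2013). The analyticity argument follows ideas of Ruelle (1979) and Han and Marcus (2006).

Let $E_t$ be the product of the cells of $x_t,\ldots,x_{t-p+1}$. Define
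$$
Q_tf(y_{t-1})=E_U[w_t^sf(y_t)\mid y_{t-1}]\quad(t>p),\qquad \iota f=E_U[W_p^sf(y_p)],
$$
and $Q_{t,u}=Q_{t+1}\cdots Q_u$. Then $M_n=\iota Q_{p,n}1$. Let $\mu_t$ be the uniform distribution on the part of $E_t$ inside a fixed cube that extends beyond all thresholds. For a small $\delta>0$, put $V(y)=e^{\delta|y|^2}$ and $\|f\|=\sup|f|/V$.

By (7.3), $|y_t|^2\le\omega|y_{t-1}|^2+C\zeta_t^2$. Define $\gamma>0$ by $(1+\gamma)\omega=1-\gamma$. Since $w_t^s\le1$, for all sufficiently small $\delta$,
$$
Q_{t,u}V^{1+\gamma}\le CV^{1-\gamma}\quad(1\le u-t\le p),\qquad \iota V^{1+\gamma}\le C. \tag{7.5}
$$
The operator $Q_{t,t+p}$ has a Lebesgue density $k(y,y')$ on $E_{t+p}$. By (7.1), for each $R$,
$$
k(y,y')\le C_RV(y)\ \text{ if }|y'|\le R,\qquad k(y,y')\ge1/C_R\ \text{ if }|y|,|y'|\le R. \tag{7.6}
$$
The density of $\iota$ is also bounded below on bounded sets.

*Step 1: a priori bounds.* Fix $n$, and let $h_t=Q_{t,n}1/\mu_t(Q_{t,n}1)$. For $f\ge0$, split the integral at $|y'|=R$. By (7.5) and (7.6),
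$$
\|Q_{t,t+p}f\|\le C_R\,\mu_t(Q_{t,t+p}f)+Ce^{-\gamma\delta R^2}\|f\|,\qquad \mu_t(Q_{t,t+p}f)\ge\mu_{t+p}(f)/C .
$$
For large $R$, this gives $\|h_t\|\le C_R+\|h_{t+p}\|/2$. When $n-t<p$, $Q_{t,n}1$ is at most one and is bounded below on bounded sets. Thus $\|h_t\|\le C$ for all $t$. One more application of (7.5) and (7.6) gives
$$
h_t\le CV^{1-\gamma},\qquad h_t(y)\ge1/C_R\ \text{ for }|y|\le R,\qquad 1/C\le\mu_{t-1}(Q_th_t)\le C. \tag{7.7}
$$

*Step 2: forgetting.* The Markov kernels $P_{t,u}f=Q_{t,u}(h_uf)/Q_{t,u}h_u$ form a semigroup. Let $V_t=V/h_t$, which is at least $V^\gamma/C$. By (7.5) and (7.7),
$$
P_{t-1,t}V_t\le CV^{-\gamma}V_{t-1}\le (V_{t-1}+B)/2
$$
for some constant $B$. Hence
$$
P_{t,u}V_u\le V_t/2+B\qquad(u>t). \tag{7.8}
$$
The set $\{V_t\le8B\}$ is bounded. On it, $P_{t,t+p}(y,\cdot)$ dominates $\epsilon_0$ times the probability measure $h_{t+p}\mu_{t+p}$, for some $\epsilon_0\in(0,1)$.

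We now use the argument of Hairer and Mattingly (2011). With $\beta_0=\epsilon_0/(2B)$, define
$$
[f]_t=\sup_{y,y'}\frac{|f(y)-f(y')|}{2+\beta_0V_t(y)+\beta_0V_t(y')}.
$$
If $f$ is real and $[f]_{t+p}\le1$, then after subtracting a constant, $|f|\le1+\beta_0V_{t+p}$. Put $S=V_t(y)+V_t(y')$. The difference $|P_{t,t+p}f(y)-P_{t,t+p}f(y')|$ is at most $2+\beta_0(S/2+2B)$, and this bound improves by $2\epsilon_0$ when $S\le8B$. In both cases it is at most $\chi(2+\beta_0S)$, for a constant $\chi<1$. Thus $[P_{t,t+p}f]_t\le\chi[f]_{t+p}$.

Let $N$ be a multiple of $p$ with $t+N\le n$. Set $\bar Q=Q_{t,t+N}/\mu_t(Q_{t,t+N}h_{t+N})$, so that $\bar Qf=h_tP_{t,t+N}(f/h_{t+N})$. The contraction and (7.8) give, for complex $f$,
$$
\|\bar Qf-\mu_t(\bar Qf)h_t\|\le C\chi^{N/p}\|f\|,\qquad|\mu_t(\bar Qf)|\le C\|f\|, \tag{7.9}
$$
with $C$ independent of $N$.

Let $h'_t$ be the analogue of $h_t$ for a terminal time $n'\ge n$. The number $\mu_t(\bar Qh'_{t+N})$ is the mean of $h'_{t+N}/h_{t+N}$ under the law $(h_t\mu_t)P_{t,t+N}$. By (7.8), this law puts mass at least $1/2$ on a fixed bounded set, so the mean is at least $1/C$ by (7.7). Therefore (7.9) yields
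$$
\|h_t'-h_t\|\le C\chi^{N/p}. \tag{7.10}
$$

*Step 3: complex perturbations.* As the season and the data vary, only finitely many operators $Q_t$ and functionals $\iota$ occur. Replace them by complex ones, $Q'_t$ and $\iota'$, within $\epsilon_1$ in norm. Define
$$
\Gamma_t(f)=Q'_{t,t+N}f/\mu_t(Q'_{t,t+N}f).
$$
Choose $r_0$ small, then $N$ a large multiple of $pT$, and then $\epsilon_1$ small. By (7.9), on the ball $\|f-h_{t+N}\|<r_0$, the ratio $\mu_t(Q'_{t,t+N}f)/\mu_t(Q_{t,t+N}h_{t+N})$ is within $1/2$ of one, and $\|\Gamma_t(f)-h_t\|\le r_0/8$. The map $\Gamma_t$ is holomorphic. By Cauchy's estimate, it has Lipschitz constant $1/4$ on the concentric ball of radius $r_0/2$.

For $t\in\{p,p+N,\ldots\}$ with $t\le n$, let $f_{t,n}=Q'_{t,n}1/\mu_t(Q'_{t,n}1)$. For the last such $t$, $\|f_{t,n}-h_t\|\le r_0/8$ when $\epsilon_1$ is small. Backward induction gives the same bound for all such $t$. By (7.10), $\|f_{t,n'}-h_t\|\le r_0/2$ when $t+N\le n\le n'$. The Lipschitz bound now gives $\|f_{t,n}-f_{t,n'}\|\le C4^{-(n-t)/N}$.

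Put $g_{t,n}=\log\mu_t(Q'_{t,t+N}f_{t+N,n})$, except that $g_{t,n}=\log\mu_t(Q'_{t,n}1)$ for the last $t$. Then
$$
\log(\iota'Q'_{p,n}1)=\log(\iota'f_{p,n})+\sum_tg_{t,n},\qquad |g_{t,n}-g_{t,n'}|\le C4^{-(n-t)/N}\quad(n'\ge n). \tag{7.11}
$$
Each term is a bounded holomorphic function of the perturbation. The term $g_{t,n}$ involves only $x_{t-p+1},\ldots,x_n$. The initial term obeys the same difference bound as $g_{p,n}$.

*Step 4: parts (a) and (b).* Fix $\xi^*=(s^*,\psi^*)$. For nearby $\xi$, map each cell affinely onto the corresponding cell of $\psi^*$, using translations for half-lines. The kernel of $Q_t$ becomes its value at $\xi^*$ multiplied by $e^g$. By Section 7.1,
$$
|g|\le C|\xi-\xi^*|(1+|y|^2+|y'|^2),
$$
and all $\xi$-derivatives of $g$ are polynomially bounded. The spare powers of $V$ in (7.5) show that $Q_t$ is infinitely differentiable in $\xi$ in operator norm. The same holds for $\iota$.

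By Cauchy's estimates and the chain rule, the bounds of Step 3 hold for every $\xi$-derivative. In particular, $g_{t,\infty}=\lim_ng_{t,n}$ exists. The variables $g_{p+jN,\infty}$, $j\ge0$, form a stationary ergodic sequence. The ergodic theorem and equicontinuity prove (a), with $\Lambda=E_{\psi_0}[g_{p,\infty}]/N$.

Since $g_{p,p}=0$,
$$
N\Lambda=\sum_{k>p}\ \sum_{x_1,\ldots,x_k}L_k(\psi_0)\,(g_{p,k}-g_{p,k-1}). \tag{7.12}
$$
By (a) with $s=1$, derivatives of $L_k$ of order $j$ are $O(k^j)L_k$. Since $\sum_xL_k=1$, the series can be differentiated term by term in all arguments. Its partial sums are the expectations of the summands in (7.11). The expected initial term has bounded derivatives for the same reason. This proves (b) and the smoothness of $\Lambda$.

*Step 5: part (c).* After rescaling $\phi$, it suffices to work near $\lambda=1$. For $t>p$, we have $\hat z_t=\lambda u$ with $u$ real, and $r=r(\lambda)$ is analytic. We claim that
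$$
w=\int_a^b r^{-1}\varphi\{(z-\lambda u)/r\}\,dz
$$
has a holomorphic logarithm of size $O(1+u^2)$ on a disk about $\lambda=1$ that does not depend on $u$.

Suppose that $u\to-\infty$ with $a$ finite, and put $D=a-\lambda u$. Then, uniformly on a small disk,
$$
w=r^{-1}\varphi(D/r)\int_0^{b-a}e^{-xD/r^2-x^2/(2r^2)}dx=\frac{r\varphi(D/r)}{D}(1+o(1)).
$$
The case $u\to\infty$ with $b$ finite is symmetric. If $u$ tends to infinity inside a half-line cell, the same formula for the complement gives $w=1+o(1)$. Bounded $u$ are handled by continuity. This proves the claim.

The function $g$ of Step 4 is therefore holomorphic in $(s,\lambda)$, and its bound persists by the Schwarz lemma. So $Q_t$ is holomorphic in operator norm. The terms $g_{p,k}$ do not involve $\iota$, so they are holomorphic and obey (7.11).

When $s=1$, the kernels and $\iota$ are Gaussian and are holomorphic in $\phi$. For complex $\lambda_0$ within $\epsilon_2$ of a real $\lambda_0^*$, Step 3 gives $|L_k(\lambda_0)|\le e^{C\epsilon_2k}L_k(\lambda_0^*)$. For small $\epsilon_2$, (7.12) converges uniformly, which proves (c). ∎

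### 7.3 Proofs of Proposition 3.2 and Theorem 3.3

**Proof of Proposition 3.2:** Reweighting the law of a particle by $W_n/L_n$ gives the conditional law of $Z_1,\ldots,Z_n$ given the counts. Thus, at $\vartheta_0$,
$$
E\big[\partial_s\log M_n|_{s=1}-\log L_n\big]=\sum_{t=1}^nE\left[\log\frac{P(X_t\mid Z_1,\ldots,Z_{t-1})}{P(X_t\mid X_1,\ldots,X_{t-1})}\right].
$$
Divide by $n$, and use Proposition 3.1(b) and martingale convergence to get the formula.

If $\kappa=0$, then $P(X_\nu=0\mid Z_{\nu-1},Z_{\nu-2},\ldots)$ is a function of the past counts. Hence so is $\sum_k\phi_k(\nu)Z_{\nu-k}$. Given the other past latent values, $Z_{\nu-k}$ is non-degenerate normal, and $X_{\nu-k}$ only confines it to an interval. This forces $\phi_k(\nu)=0$. ∎

**Proof of Theorem 3.3:** Call a particle *irregular* if $\sum_{t\le n}\zeta_t^2>C_1n$. This has probability at most $\pi^ne^{-C_1n/2}$. For large $C_1$, no particle is irregular, with probability tending to one. By (7.4), $n^{-1}\log\hat L_n$ is then Lipschitz with a fixed constant. It thus suffices to prove convergence at a fixed $\vartheta$, conditionally on data for which Proposition 3.1(a) holds.

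For $0<s\le1$, we have $E_U[\hat L_n^s]\le m^{1-s}M_n(s)$. Markov's inequality gives the upper bound $\Psi_c$.

For the lower bound, reweight a particle by $W_n^s/M_n(s)$. Under this law, $n^{-1}\log W_n$ has mean tending to $\Lambda'(s)$ and variance $O(1/n)$. Under the original law, the event $|n^{-1}\log W_n-\Lambda'(s)|\le\epsilon$ therefore has probability at least $\exp\{-n(J(s)+\epsilon+o(1))\}$. If $J(s)+\epsilon<c$, the expected number of such particles diverges, and the actual number is at least half of it with probability tending to one. So $\Lambda'(s)-J(s)$ is an asymptotic lower bound whenever $J(s)<c$.

If $J(1)<c$, take $s=1$ to get $\Lambda(1)=\Psi_c$. If $0<c\le J(1)$, let $s$ increase to the first solution $s_c$ of $J(s)=c$. The bound tends to
$$
\Lambda'(s_c)-c=\{\Lambda(s_c)+(1-s_c)c\}/s_c=\Psi_c .
$$
If $c=0$, then $\Psi_0=\Lambda'(0)$ by convexity, and the bound $\hat L_n\ge W_n^{(1)}/m$ from the first particle suffices. ∎

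### 7.4 Proof of Proposition 4.1

We first show that, uniformly in $\vartheta,\vartheta_0\in\Theta$,
$$
\ell(\vartheta_0)-\ell(\vartheta)\ge|\vartheta-\vartheta_0|^2/C. \tag{7.13}
$$
Let $S$ count the times $t\le n$ in a given season at which $X_t\le j$. Alternatively, let it count those at which $X_t=X_{t-h}=0$, for a given $1\le h\le p$.

Consider the Doob martingale of $S$ with respect to the Gaussian innovations under $\vartheta$. Changing the innovation $\varepsilon_t$ by $\Delta$ shifts the conditional mean of $Z_{t+k}$ by $O(\omega^k|\Delta|)$. For $k>p$, the conditional covariance of $(Z_{t+k},Z_{t+k-h})$ is uniformly nonsingular, so its law moves by $O(\omega^k|\Delta|)$ in total variation. The martingale increments are thus bounded by $C(1+|\varepsilon_t|)$. Consequently,
$$
\log E_\vartheta[e^{u(S-E_\vartheta S)}]\le Cu^2n\qquad(u\in\mathbb R).
$$
The variational inequality for relative entropy now gives
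$$
E_{\vartheta_0}[\log\{L_n(\vartheta_0)/L_n(\vartheta)\}]\ge(E_{\vartheta_0}S-E_\vartheta S)^2/(4Cn).
$$

The probabilities of the counted events determine $\psi$ smoothly. The marginal probabilities give $\tau$. A bivariate normal distribution function has a positive derivative in its correlation, so the joint probabilities give the correlations up to lag $p$. The Yule–Walker equations then give $\phi$. The map from $\vartheta$ to these probabilities is therefore one-to-one and of full rank on the compact set $\Theta$. This proves (7.13), so that $\nabla\ell(\vartheta_0)=0$ and $I$ is positive definite.

By Proposition 3.1(a), for each fixed $h\in\mathbb R^d$ and uniformly in the data,
$$
\log\frac{L_n(\vartheta_0+h/\sqrt n)}{L_n(\vartheta_0)}=h^\top S_n-\tfrac12h^\top I_nh+O(n^{-1/2}),
$$
where $I_n$ is bounded and converges almost surely to $I$. The likelihood ratio has mean one. Thus $E[e^{h^\top S_n}]$ is bounded for each $h$, and uniform integrability shows that it converges to $e^{h^\top Ih/2}$. Hence $S_n\Rightarrow\mathcal N(0,I)$, and local asymptotic normality follows.

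Uniform convergence and (7.13) make $\check\vartheta_n$ consistent. Near $\vartheta_0$, $n^{-1}\nabla^2\log L_n$ converges uniformly to a negative definite limit. Taylor's formula then gives (4.1). ∎

### 7.5 Proofs of Theorem 4.2 and Proposition 4.3

**Proof of Theorem 4.2(a):** Irregular particles have weight at most one. By Markov's inequality, for any $m$, their proportion is $o_P(\inf_\Theta L_n)$ when $C_1$ is large. Apply (7.4) to the other particles. With probability tending to one, simultaneously for all $|\vartheta-\vartheta'|\le n^{-2}$,
$$
\frac{\hat L_n(\vartheta)}{L_n(\vartheta)}=(1+o(1))\frac{\hat L_n(\vartheta')}{L_n(\vartheta')}+o(1). \tag{7.14}
$$
It is therefore enough to control this ratio on nets of $O(n^{2d})$ points.

As $s\downarrow1$, $\{\Lambda(s,\vartheta_0)-s\Lambda(1,\vartheta_0)\}/(s-1)\to\kappa$. Choose $s\in(1,2]$ and a closed ball $\mathcal U$ about $\vartheta_0$ on which this quotient stays strictly below $\liminf n^{-1}\log m$.

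The inequality of von Bahr and Esseen (1965) states that $E|\sum Y_i|^s\le2\sum E|Y_i|^s$ for independent centered $Y_i$ and $1\le s\le2$. It gives
$$
E_U|\hat L_n/L_n-1|^s\le2^{s+1}m^{1-s}M_n(s)/L_n^s ,
$$
which is exponentially small uniformly on $\mathcal U$. A union bound and (7.14) show that $\sup_{\mathcal U}|\hat L_n/L_n-1|\to0$ in probability.

On all of $\Theta$, unbiasedness, Markov's inequality and (7.14) give $\sup\hat L_n/L_n=O_P(n^{2d})$. Outside $\mathcal U$, $L_n(\vartheta)/L_n(\vartheta_0)$ is uniformly exponentially small by (7.13). So $\hat\vartheta_n\in\mathcal U$ with probability tending to one, and Proposition 4.1 applies.

At rate $\kappa$, we have $\Psi_\kappa\le\ell$ with equality at $\vartheta_0$. Consistency follows from Theorem 3.3 and (7.13). ∎

**Proof of Theorem 4.2(b) and (c):** Define
$$
H(s,\psi;\psi_0)=\frac{s\Lambda(1,\psi;\psi_0)-\Lambda(s,\psi;\psi_0)}{s(1-s)}\ge0 .
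$$
The numerator vanishes at $s=0$ and $s=1$. So $H$ extends to $0\le s\le1$ with the smoothness and analyticity of $\Lambda$, and $H(1,\cdot)=J(1,\cdot)$. The function minimized in (3.1) is
$$
G_c(s,\vartheta)=\ell(\vartheta)-(1-s)H(s,\vartheta)+(1-s)c/s,
$$
where the last term is omitted, and $s=0$ is allowed, when $c=0$. Put
$$
\mathcal D(s)=\eta_0^\top\nabla_\eta H(s,\vartheta;\vartheta_0)\big|_{\vartheta=\vartheta_0}.
$$

*A criterion for failure.* Let $0\le c<\kappa$. The function $J(\cdot,\vartheta_0)$ is analytic and non-decreasing, and it rises from $0$ to $\kappa$. It is therefore strictly increasing. So $G_c(\cdot,\vartheta_0)$ has a unique minimizer $s_c\in[0,1)$, given by $J(s_c,\vartheta_0)=c$.

Since $\nabla\ell(\vartheta_0)=0$, the derivative of $G_c(s_c,\cdot)$ at $\vartheta_0$ in the direction $(0,\eta_0)$ is $-(1-s_c)\mathcal D(s_c)$. Suppose that this is nonzero, and move $\vartheta$ slightly in the direction of increase. Any minimizer $s$ of $G_c(\cdot,\vartheta)$ is close to $s_c$, so
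$$
\Psi_c(\vartheta)=G_c(s,\vartheta)>G_c(s,\vartheta_0)\ge\Psi_c(\vartheta_0).
$$
By Theorem 3.3, the estimator then fails at rate $c$. It remains to locate the zeros of $\mathcal D$.

*Expansion at white noise.* When $\phi=0$, the weight is not random, so $H=0$. Since $H\ge0$, its gradient also vanishes there. We compute its second derivatives when $\psi=\psi_0=(\tau,0)$.

Let $\bar z_t$ and $\sigma_t^2$ be the mean and variance of a standard normal variable restricted to the cell of $x_t$. At $\phi=0$, the particle coordinates are independent with these moments. Also, $\partial\log w_t/\partial\hat z_t=\bar z_t$ and $r_t=1+O(|\phi|^2)$. Apart from the first $p$ times, the term of $\log W_n$ that is linear in $\phi$ is
$$
R_n=\sum_t\sum_k\phi_k(t)\,\bar z_t\,z_{t-k}.
$$
For fixed $n$, the cumulant expansion gives
$$
s\log M_n(1)-\log M_n(s)=\tfrac12s(1-s)\mathrm{Var}_U(R_n)+O(|\phi|^3).
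$$
Up to edge effects,
$$
\mathrm{Var}_U(R_n)=\sum_u\sigma_u^2\Big(\sum_k\phi_k(u+k)\bar z_{u+k}\Big)^2 .
$$
Under $\psi_0$ the counts are independent, with $E[\bar z_t]=0$, $E[\bar z_t^2]=v_t$ and $E[\sigma_t^2]=1-v_t$. Thus $n^{-1}E[\mathrm{Var}_U(R_n)]\to\mathcal B(\phi)$. By Proposition 3.1(b), the Hessian of $H$ in $\phi$ at this point is that of $\mathcal B/2$, for every $s\in[0,1]$. Taylor's formula gives, uniformly in $s$,
$$
\mathcal D(s)=\mathcal B(\phi(\eta_0))+O(|\eta_0|^3). \tag{7.15}
$$
The form $\mathcal B$ is positive definite and $\phi(\cdot)$ has full rank. So $\mathcal D>0$ on $[0,1]$ for small $\eta_0\ne0$. This proves (c).

*Analytic continuation.* For (b), fix $\theta_0$ and take $\eta_0=\lambda\eta^*$ with $\eta^*\ne0$. Let $\lambda>0$ run over the interval on which $(\tau(\theta_0),\lambda\phi(\eta^*))\in\Omega$. By linearity, $\mathcal D$ is a derivative along this ray. Proposition 3.1(c) shows that it is analytic in $(s,\lambda)$.

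By (7.15), $\mathcal D(0)>0$ for small $\lambda$. Hence $\mathcal D(0)$ vanishes only at isolated values of $\lambda$. At every other $\lambda$, the analytic function $\mathcal D(\cdot)$ has finitely many zeros in $[0,1]$, none of them at zero. These correspond to finitely many rates $c=J(s,\vartheta_0)>0$. The set of $\vartheta_0$ with $\mathcal D(0)=0$ is closed, and integration in polar coordinates shows that it is Lebesgue null. ∎

**Proof of Proposition 4.3:** The formula for $\kappa=H(1,\vartheta_0;\vartheta_0)$ follows from the expansion above.

Let $\vartheta^*$ maximize $\Psi_0=\ell-H(0,\cdot)$. By (7.13) and $H\ge0$,
$$
|\vartheta^*-\vartheta_0|^2\le C\,H(0,\vartheta_0)=O(|\phi^0|^2).
$$
So $\vartheta^*$ is interior, and the gradient of $\Psi_0$ vanishes there.

At $(\theta_0,0)$, the score for $\phi_k(\nu)$ is the sum of $\bar z_t\bar z_{t-k}$ over season $\nu$, up to edge effects. These scores are uncorrelated with each other and with the scores for $\theta$. Their variances per observation are $v_\nu v_{\nu-k}/T$. The gradient equation for $\phi_k(\nu)$ is therefore
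$$
v_\nu v_{\nu-k}\{\phi_k^*(\nu)-\phi_k^0(\nu)\}+v_\nu(1-v_{\nu-k})\phi_k^*(\nu)=O(|\phi^0|^2),
$$
which is the assertion. ∎

### 7.6 Proof of Theorem 4.4

Formula (7.2) holds for any cell, so the particle recursion at $(\theta_0,\phi)$ is a contraction. Let $Y_t$ be the draw in (2.2) with $\hat z_t$ replaced by zero. Since $r_t\le1$, $|Y_t|$ is stochastically smaller than the absolute value of a standard normal variable. The recursion thus has a periodically stationary solution $\tilde Z_t$ with
$$
|\tilde Z_t-Y_t|\le|\phi(t)\tilde Z_{t-1}|,
$$
and its moments are bounded uniformly for small $\phi$. Let $\Psi(\phi)=T^{-1}\sum_\nu E[\log w_\nu]$, computed along this solution.

Derivatives of $\log w_t$ in $(\hat z_t,r_t)$ are built from moments of a normal law restricted to the cell containing $Z_t$. They are bounded by polynomials in $|\hat z_t|$ and $|Z_t|$. A particle started at time one approaches $\tilde Z_t$ geometrically. Hence $n^{-1}\log W_n\to\Psi(\phi)$ almost surely.

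Let $p_t$ be the marginal probability of the observed count. The finite mean implies that $E|\log p_t|<\infty$. In $L^1$,
$$
\log\frac{w_t}{p_t}=\phi(t)\bar z_t\tilde Z_{t-1}+\frac{\phi(t)^2}2\left\{(\sigma_t^2-1)\tilde Z_{t-1}^2-(\bar z_t^2+\sigma_t^2-1)\right\}+O(|\phi|^3).
$$
Condition on the latent series and the uniforms before time $t$. By Hermite expansion, the conditional means of $\bar z_t$ and $\sigma_t^2-1$ are, in $L^2$,
$$
v_t\phi^0(t)Z_{t-1}+O(|\phi^0|^2)\qquad\text{and}\qquad -v_t+O(|\phi^0|).
$$
Also $E[\bar z_t^2+\sigma_t^2]=1$. As $\phi\to0$, the pair $(Z_t,\tilde Z_t)$ converges in law to two conditionally independent draws from the same cell. So $E[Z_t\tilde Z_t]\to v_t$ and $E[\tilde Z_t^2]\to1$. It follows that
$$
\Psi(\phi)=\frac1T\sum_\nu\Big[E\log p_\nu+v_\nu\big\{v_{\nu-1}\phi(\nu)\phi^0(\nu)-\phi(\nu)^2/2\big\}\Big]+o(|\phi|^2+|\phi^0|^2).
$$
With $\bar v=\max_\nu v_\nu<1$,
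$$
\Psi(\bar v\phi^0)-\Psi(\phi^0)\ge\frac{(1-\bar v)^2}{2T}\sum_\nu v_\nu\phi^0(\nu)^2+o(|\phi^0|^2).
$$
Fix a small $\phi^0\ne0$ for which this difference is positive, and call the difference $5\Delta$.

We next bound $\hat L_n$ on a neighborhood of $\vartheta_0$. Take the supremum of $\log w_t$ over $|\vartheta-\vartheta_0|\le1/k$ and over all real starting values $z_{t-k}$. Let $f_t^{k}$ be the larger of this supremum and $-k$. It lies in $[-k,0]$ and depends only on the counts and uniforms at the last $k$ times.

Almost surely, the count one, whose cell is bounded, occurs arbitrarily far in the past. Contraction and continuity then show that $f_t^k$ decreases, as $k\to\infty$, to the stationary value of $\log w_t$ at $\vartheta_0$. By monotone convergence, we may fix $k$ with $T^{-1}\sum_\nu E[f^k_\nu]<\Psi(\phi^0)+\Delta$.

Given the data, each uniform changes $\sum_{k<t\le n}f_t^k$ by at most $k^2$. By the bounded differences inequality, this sum exceeds its conditional mean by $n\Delta$ with probability at most $\exp(-2n\Delta^2/k^4)$. Take $c_0<\min(\Delta,2\Delta^2/k^4)$. A union bound over the particles and the ergodic theorem give, with probability tending to one,
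$$
\sup_{|\vartheta-\vartheta_0|\le1/k}n^{-1}\log\hat L_n(\vartheta)<\Psi(\phi^0)+2\Delta .
$$
At $(\theta_0,\bar v\eta_0)$, the bound $\hat L_n\ge W_n^{(1)}/m$ gives $n^{-1}\log\hat L_n>\Psi(\phi^0)+3\Delta$, also with probability tending to one. The theorem follows with $\epsilon=1/k$. ∎

### 7.7 Proof of Theorem 4.5

The idea is that every parameter value behaves like a nearby net point with a bounded number of resampling decisions overridden.

Fix the data and put $k=4d$. A *list* is a set of at most $k$ triples $(t,i,j)$ with distinct pairs $(t,i)$. The corresponding *modified filter* sets $A_t^i=j$ for each listed triple and resamples as usual elsewhere. Since $n\le m$, there are $O(m^{3k})$ lists.

Let $t^*$ be the first time at which $(\zeta_t^i)^2>6\log m$ for some $i$. Then $P(t^*\le n)\le\pi nm^{-2}\to0$. Every particle history is a path of (2.2). So before $t^*$, for all parameters and all choices of ancestors, (7.4) gives
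$$
|z_t^i|\le C\sqrt{\log m},\qquad|\nabla_\psi\log w_t^i|\le C\log m. \tag{7.16}
$$

*Step 1: one parameter and one list.* We use the martingale decomposition of Del Moral (2004). For $t\le u\le n$, let
$$
f_{t,u}=w_t\,P(x_{t+1},\ldots,x_u\mid z_1,\ldots,z_t)\,L_{t-1}/L_u .
$$
Take $s=1$ in Section 7.2. By (7.8) with terminal time $t$, the exact filter law $\iota Q_{p,t}/L_t$ gives $V$ a bounded mean. Together with (7.7), this shows that $Q_{t,u}1\le CVL_u/L_t$ and $L_t/L_{t-1}\ge1/C$. Times $t<p$ are handled by integrating out the remaining initial steps. Since $\delta$ in Section 7.2 is arbitrarily small, for every $\delta>0$,
$$
f_{t,u}\le C_\delta\exp\big(\delta\max_{j\le t}z_j^2\big). \tag{7.17}
$$

For a modified filter, with $\tilde L_0=L_0=1$, define
$$
\mathcal M_t^u=\frac{\tilde L_{t-1}}{L_{t-1}}\cdot\frac1m\sum_{i=1}^mf_{t,u}^i,\qquad\mathcal M^u_0=1 ,
$$
where $f^i_{t,u}$ is evaluated on particle $i$ before resampling. Then $\mathcal M_u^u=\tilde L_u/L_u$. Given everything before the resampling at time $t-1$, the $f^i_{t,u}$ are independent. If no draw at that time is listed, the conditional mean of $\mathcal M^u_t$ is $\mathcal M^u_{t-1}$.

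Fix $\epsilon'>0$ and $q\ge2$. On $\{t^*\ge t\}$, (7.3), (7.16) and (7.17) with small $\delta$ bound the conditional $L^q$ norm of each $f^i_{t,u}$ by $Cm^{\epsilon'}$. Each listed draw therefore changes the conditional mean by at most $Cm^{\epsilon'-1}\tilde L_{t-1}/L_{t-1}$.

Let $N_t=\|1_{\{t^*>t\}}\tilde L_t/L_t\|_q$, so that $N_0=1$ and $N_u\le\|\mathcal M^u_{u\wedge t^*}\|_q$. Burkholder's inequality, applied over particles and over time, gives
$$
\|\mathcal M^u_{u\wedge t^*}-1\|_q\le C_q\big(\sqrt n\,m^{\epsilon'-1/2}+k\,m^{\epsilon'-1}\big)\max_{t<u}N_t .
$$
Since $m\ge n^{1+\epsilon}$, we can choose $\epsilon'$ and $a>0$, independently of $q$, so that the bracket is $O(m^{-2a})$. Induction on $u$ gives $N_u\le2$ for large $n$. Hence, for every $q$,
$$
P\big(|\tilde L_n/L_n-1|>m^{-a},\ t^*>n\big)\le C_qm^{-aq}.
$$
Take a net of mesh $m^{-6}$ in $\Theta$, with $O(m^{6d})$ points, and choose $q$ large. With probability tending to one, $|\tilde L_n/L_n-1|\le m^{-a}$ for all net points and all lists simultaneously.

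*Step 2: all parameters.* Work on $\{t^*>n\}$. Given $\vartheta$, let $\vartheta'$ be a nearest net point. Run the filter at $\vartheta'$ while forcing it to use the ancestors selected at $\vartheta$. By (7.16), the cumulative normalized weights of the two runs differ by at most $\Delta=Cm^{-6}\log m$.

Call $(t,i)$ an *override* if the forced ancestor differs from the one that the weights at $\vartheta'$ would select. At an override, $\tilde U_t^i$ lies within $\Delta$ of one of the $m$ cumulative weights at $\vartheta'$.

Suppose that there are at least $k$ overrides, and list the first $k$ in lexicographic order. The modified filter for this list agrees with the forced filter up to the last listed draw. In that modified filter, all $k$ listed uniforms thus lie within $\Delta$ of a cumulative weight.

For a fixed net point and list, the cumulative weights at time $t$ are determined before the $\tilde U_t^i$ are drawn. The event just described therefore has probability at most $(2m\Delta)^k$. Summing over net points and lists bounds the probability that some $\vartheta$ has $k$ or more overrides by
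$$
O(m^{6d})\,m^{3k}(2m\Delta)^k=O\big(m^{-2d}(\log m)^{4d}\big)\to0 .
$$

Outside this event, the forced filter for every $\vartheta$ is one of the modified filters of Step 1. By (7.16) and Proposition 3.1(a), moving from $\vartheta'$ to $\vartheta$ changes both its log likelihood estimate and $\log L_n$ by $O(nm^{-6}\log m)$. This proves uniform convergence. Efficiency follows from Proposition 4.1. ∎
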